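# Petty's inequality for all even Minkowski valuations of degree n−1

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge5$, and let $\Phi$ be a nontrivial, continuous, even, translation invariant, $\mathrm{SO}(n)$-equivariant Minkowski valuation of degree $n-1$. We prove that balls minimize $|\Phi K|/|K|^{n-1}$. They are the only minimizers unless $\Phi$ is a multiple of the projection body map. We also prove the corresponding sharp inequality in every lower degree, for all valuations generated by a symmetric body of revolution.

## 1. Introduction

Let $B$ be the unit ball of $\mathbb R^n$ and $\kappa_n=|B|$. For a convex body $K$, let $h_K$ be its support function, $S_i(K,\cdot)$ its area measures and $V_j(K)$ its intrinsic volumes. Put $\rho_j(K)=(V_j(K)/V_j(B))^{1/j}$, so that $\rho_1\ge\dots\ge\rho_n$. Standard facts about mixed volumes are taken from [15].

Schuster and Wannerer [17], Dorrek [4] and Knoerr [8] represent continuous, translation invariant, $\mathrm{SO}(n)$-equivariant Minkowski valuations as convolutions of area measures with zonal kernels. A main purpose of these representations is to find out which inequalities for projection bodies hold for Minkowski valuations in general. We consider this question for the inequality conjectured by Petty [13].

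Let $C\neq\{0\}$ be an origin-symmetric convex body of revolution, possibly of lower dimension. If $e$ is a unit vector along its axis, then $h_C(x)=h_D(x\cdot e,|x\wedge e|)$, where $D\subset\mathbb R^2$ is symmetric in both coordinate axes. Set
$$F(x,y)=h_D(x\cdot y,|x\wedge y|),$$
and scale $C$ so that $F$ has mean $1$ on $S^{n-1}\times S^{n-1}$. The Minkowski valuation of degree $i$ *generated by* $C$ is given by
$$h_{\Phi_iK}(x)=\frac1{n\kappa_n}\int_{S^{n-1}}F(x,y)\,dS_i(K,y),\qquad 1\le i\le n-1 .$$
Thus $\Phi_iB=B$. A segment generates multiples of the projection body maps $\Pi_i$. By Schuster [16, Theorem 1.3], *every* nontrivial, continuous, even, translation invariant, $\mathrm{SO}(n)$-equivariant Minkowski valuation of degree $n-1$ is a positive multiple of some $\Phi_{n-1}$.

**Theorem A.** *Let $n\ge5$, $1\le i\le n-1$ and $\dim K\ge i+1$. For every $C$,*
$$\rho_n(\Phi_iK)\ \ge\ \rho_{i+1}(K)^i .$$
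*If $i=n-1$ and $C$ is a segment, equality holds exactly for ellipsoids. In all other cases it holds exactly for balls. In particular, these bodies are precisely the minimizers of $V_{i+1}(\Phi_iK)/V_{i+1}(K)^i$.*

We deduce this from a two-body inequality. Write $\mu_K=S_{n-1}(K,\cdot)/(n\kappa_n)$.

**Theorem B.** *Let $n\ge5$ and $|K|=|L|=\kappa_n$. For every $C$,*
$$[K,L]_F:=\iint F(x,y)\,d\mu_K(x)\,d\mu_L(y)\ \ge\ 1 .$$
*If $C$ is a segment, equality holds exactly for translates of mutually polar ellipsoids. Otherwise it holds exactly when $K$ and $L$ are balls.*

**Corollary C.** *Under the hypotheses of Theorem A, $|(\Phi_iK)^\circ|\le\kappa_n\,\rho_{i+1}(K)^{-ni}$. Moreover, all $f_1,f_2\in W^{1,1}(\mathbb R^n)$ satisfy the sharp Sobolev inequality*
$$\iint F(\nabla f_1(x),\nabla f_2(y))\,dx\,dy\ \ge\ n^2\kappa_n^{2/n}\,\|f_1\|_{\frac n{n-1}}\|f_2\|_{\frac n{n-1}} .$$

### Previous results

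* For a segment and $i=n-1$, Theorem A is Petty's conjecture. It was proved in 2026 by Chen, Feng, Li, Xi and Xu [3] for $n=3$, and by OpenAI [11] for $n\ge4$. Lutwak [9] had shown that it implies the inequalities for $V_{i+1}(\Pi_iK)$.
* Schuster [16] showed that balls minimize $V_2(\Phi_1K)/V_2(K)$.
* For $i\ge2$ and general $C$, the minimization of $V_{i+1}(\Phi_iK)/V_{i+1}(K)^i$ was taken up by Ortega-Moreno and Schuster [12]. For smooth $C$ they reduced it to a fixed point problem, which they solved in a $C^2$ neighbourhood of the ball, extending [7, 14]. Brauner and Ortega-Moreno [2] extended this local result to all $C$.
* Inequalities for the polar volume $|(\Phi_iK)^\circ|$, first asked for by Ludwig, were known when $C$ is a zonoid [5, 1], and for even valuations with a non-negative Crofton measure [6].

The proofs for zonoids average an affine inequality. This does not work for general $C$, whose extreme cases are double cones. These are not zonoids.

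### Method and scope

We build on [11]. From it we take the idea of replacing a surface area measure by the gradient field of a norm in a suitable linear position, the sign test for $|x\cdot y|$, and one theorem.

Throughout, $u,v$ are independent uniform points of $S^{n-1}$. We write $\mathbb E$ for expectation and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the associated $L^2$ norm and inner product. We write $p_k$ for the component of $p$ in the space $\mathcal H_k$ of spherical harmonics of degree $k$, and $p_{\ge4}=\sum_{k\ge4}p_k$.

**Theorem N** ([11, Section 4, first theorem], rescaled). *Let $n\ge5$, and let $g$ be a norm with $\mathbb Eg^2=1$. Put $p=g^2$ and $N=\mathbb Eg\cdot(\mathbb Eg^{-n})^{-1/n}$. Then*
$$c_n\|p_{\ge4}\|^2\le1-N^2,\qquad c_n=\frac{n^2+5n+7}{(n+1)(n+3)},$$
*and the inequality is strict unless $g=1$ on $S^{n-1}$.*

Theorem N gives no control of $p_2$. In [11] that component is removed using affine invariance, which fails for every $C$ other than a segment. Our main new observation is that, with a suitable test field, a change of linear position costs only a *skew-symmetric* error. This error is bounded independently of the linear map, and it can be absorbed without increasing $c_n$. Double cones close to a disc need a second argument, based on the Aleksandrov–Fenchel inequality.

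We do not settle $n=3,4$, non-even valuations, or valuations of lower degree that are not generated by a convex body.

## 2. Reductions

**Theorem B implies Theorem A.** First let $i=n-1$ and $|K|=\kappa_n$. The body $\Phi_{n-1}K$ has interior points. If $L$ is its dilate of volume $\kappa_n$, then $[K,L]_F=\rho_n(\Phi_{n-1}K)$. This gives the inequality and the necessity of the equality conditions. Sufficiency follows from $\Phi_{n-1}B=B$ and the $\mathrm{SL}(n)$ contravariance of $\Pi_{n-1}$.

Now let $i\le n-2$. The measure $S_i(K,\cdot)$ is centred and is not concentrated on a great subsphere. By Minkowski's theorem it equals $S_{n-1}(K',\cdot)$ for some body $K'$, and then $\Phi_iK=\Phi_{n-1}K'$. The Aleksandrov–Fenchel inequality gives
$$\rho_n(K')^n=\kappa_n^{-1}V(K',K[i],B[n-1-i])\ge\rho_{i+1}(K)^i\rho_{i+1}(K')\ge\rho_{i+1}(K)^i\rho_n(K').$$
Hence $\rho_n(\Phi_iK)\ge\rho_n(K')^{n-1}\ge\rho_{i+1}(K)^i$. Equality forces $\rho_{n-1}(K')=\rho_n(K')$, so $K'$ is a ball. Then $K$ is a ball by the Aleksandrov–Fenchel–Jessen theorem. ∎

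**Proof of Corollary C.** The first claim follows from Theorem A and the Blaschke–Santaló inequality. By [10], each nonzero $f\in W^{1,1}$ has an associated symmetric body $K$ with $|K|^{(n-1)/n}\ge\|f\|_{n/(n-1)}$ and $\int h(\nabla f)\,dx=\int h\,dS_{n-1}(K,\cdot)$ for all seminorms $h$. Since $F$ is a seminorm in each variable, Theorem B gives the second claim. Radial approximations of $1_B$ show that it is sharp. ∎

**Reduction to double cones.** The planar body $D$ is a zonoid and is symmetric in both axes. Since $|a+b|+|a-b|=2\max(|a|,|b|)$, the kernel $F$ is an average, with respect to a probability measure on $t\in[0,1]$, of the kernels
$$F_t(x,y)=\frac{\gamma}{\bar\xi}\,\max\big(s\,|x\cdot y|,\ t\,|x\wedge y|\big),\qquad t=\sin\varphi,\quad s=\cos\varphi,\quad 0\le\varphi\le\tfrac\pi2 .$$
Here $\xi=u\cdot v$, $\bar\xi=\mathbb E|\xi|$, and $\gamma=\gamma(t)$ is chosen so that $\mathbb EF_t(u,v)=1$. The averaging measure is concentrated at $t=0$ exactly when $C$ is a segment.

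It therefore suffices to prove Theorem B for $F=F_t$. The stated pairs clearly give equality, so only the inequality and the necessity of the equality conditions remain.

**Parameters.** The density of $|\xi|$ on $[0,1]$ is $(n-1)\bar\xi(1-\xi^2)^{(n-3)/2}$. With $I(\varphi)=\int_0^\varphi\cos^{n-1}\vartheta\,d\vartheta$ we obtain $1/\gamma=s^n+(n-1)tI(\varphi)$. Put
$$\alpha=\gamma s^n,\qquad \beta=(n-1)\gamma tI(\varphi)=1-\alpha,\qquad \zeta=(n-1)t^2 .$$
The $\varphi$-derivative of $1/\gamma$ is $s((n-1)I-ts^{n-2})\ge0$, so $\gamma\le1$. Clearly
$$F_t\ge(1-\eta)F_1,\qquad\text{where }1-\eta=(n-1)\gamma t\,I(\pi/2). \tag{1}$$
Taking means gives $\eta\ge0$, that is, $\gamma\sqrt\zeta\le\omega_n:=1/(\sqrt{n-1}\,I(\pi/2))$.

We have $\omega_5=8/(3\pi)$, $\omega_6=15/(8\sqrt5)$ and $\omega_{n+2}/\omega_n=\sqrt{n^2-1}/n$. Wallis' formula also gives $I(\pi/2)^2\ge\pi/(2n)$. Hence
$$\gamma\sqrt\zeta\le0.85,\qquad \gamma^2\zeta\le\frac{2n}{\pi(n-1)} . \tag{2}$$

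## 3. Gradient fields and linear position

Let $H$ be symmetric and traceless, and let $T=e^H$. Let $\mu$ be the image of $\mu_K$ under $T^{-1}$, and $\tilde\mu$ the image of $\mu_L$ under $T$. If $M$ is the unit ball of a norm $g_M$, Minkowski's inequality gives
$$\int h_M\,d\mu=\int h_{T^{-1}M}\,d\mu_K\ \ge\ \rho_n(M)=(\mathbb Eg_M^{-n})^{1/n}, \tag{3}$$
with equality only if $K$ is homothetic to $T^{-1}M$.

**Lemma 1** (cf. [11]). *There is a norm $g=g_M$ with $\mathbb Eg^2=1$, depending continuously on $H$, such that $X=g\nabla g$ satisfies*
$$\int h\,d\mu\ \ge\ \lambda\,\mathbb Eh(X(u))\quad\text{for every seminorm }h,\qquad \lambda:=\frac{\int h_M\,d\mu}{\mathbb Eg}\ge\frac1N .$$

*Proof.* Minimize the dilation invariant quantity $\int h_M\,d\mu\cdot\mathbb Eg_M$, at first under the normalization $\int h_M\,d\mu=1$. This normalization bounds the circumradius of $M$, because the support of $\mu$ spans $\mathbb R^n$. If $M$ has inradius $r$, then $\mathbb Eg_M\ge\bar\xi/r$. So a minimizer exists.

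It is unique, because the radial function of $(M+M')/2$ is at least the average of the two radial functions, and $x\mapsto1/x$ is strictly convex. The bounds above are locally uniform in $H$, so uniqueness gives continuity. Now rescale so that $\mathbb Eg^2=1$.

Let $h=h_Z$, and let $g_\epsilon\le g$ be the norm of $M+\epsilon Z$. At a point $u$ where $g$ is differentiable, choose $z\in Z$ with $z\cdot\nabla g(u)=h(\nabla g(u))$. The gauge of $M+\epsilon z$ at $u$ is the solution $r$ of $g(u-r\epsilon z)=r$. Therefore
$$g_\epsilon(u)\le g(u)-\epsilon h(X(u))+o(\epsilon).$$
By Fatou's lemma, $\liminf_{\epsilon\downarrow0}(\mathbb Eg-\mathbb Eg_\epsilon)/\epsilon\ge\mathbb Eh(X)$. Minimality of $M$ now gives the first claim, and (3) gives $\lambda\ge1/N$. ∎

Tildes denote the corresponding objects for $\tilde\mu$. Applying Lemma 1 in each variable gives
$$[K,L]_F\ \ge\ \lambda\tilde\lambda\ \mathbb EF\big(TX(u),T^{-1}\tilde X(v)\big),\qquad \lambda\tilde\lambda\ge\frac1{N\tilde N}. \tag{4}$$

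**Harmonic decomposition.** With $p=g^2$ we have $X=X[p]:=pu+\frac12\nabla_Sp$. The function $p$ is even and Lipschitz, so $X=\sum_kX[p_k]$ in $L^2$, the sum running over even $k$.

Regard $f\in\mathcal H_k$ as a homogeneous harmonic polynomial. The components of $\nabla f$ lie in $\mathcal H_{k-1}$, and those of $f^+:=(2k+n-2)fu-\nabla f$ lie in $\mathcal H_{k+1}$. From $\|\nabla_Sf\|^2=k(k+n-2)\|f\|^2$ we get
$$\|\nabla f\|^2=k(2k+n-2)\|f\|^2,\qquad \|f^+\|^2=(k+n-2)(2k+n-2)\|f\|^2 .$$
Moreover,
$$X[f]=\frac{(k+n)\nabla f-(k-2)f^+}{2(2k+n-2)} . \tag{5}$$
The two terms in (5) have squared norms $w_k^-\|f\|^2$ and $w_k^+\|f\|^2$, where
$$w_k^-=\frac{k(k+n)^2}{4(2k+n-2)},\qquad w_k^+=\frac{(k-2)^2(k+n-2)}{4(2k+n-2)} .$$

Let $X_{(l)}$ be the part of $X$ whose components lie in $\mathcal H_l$. Only odd $l$ occur. We have $X_{(1)}=Pu$, where $P$ is the symmetric matrix with $1+p_2=u\cdot Pu$. In particular $\operatorname{tr}P=n$. Since $w_2^+=0$, the field $X_{(3)}$ is the gradient of an element of $\mathcal H_4$.

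**Lemma 2.** *$H$ can be chosen so that $p_2=\tilde p_2$.*

*Proof.* Use coordinates in which $H=\operatorname{diag}(H_1,\dots,H_n)$. Since $\mathbb Eg\le1$, the inradius of $M$ is at least $\bar\xi$. Hence $\lambda\ge\bar\xi\int|x|\,d\mu$. Lemma 1 gives
$$|P_{ii}|=n|\mathbb EX_iu_i|\le \frac{n\int|x_i|\,d\mu}{\bar\xi\int|x|\,d\mu}\le C_K\,e^{-(H_i-H_{\min})},$$
with $C_K$ independent of $H$. As $\operatorname{tr}P=n$, it follows that $\operatorname{tr}(PH)\le nH_{\min}+O(1)$. In the same way, $\operatorname{tr}(\tilde PH)\ge nH_{\max}-O(1)$.

So the continuous vector field $H\mapsto\tilde P-P$ on the space of traceless symmetric matrices points outward on large spheres. By Brouwer's theorem it has a zero. ∎

## 4. A bilinear minorant

Use coordinates in which $T=\operatorname{diag}(\tau_1,\dots,\tau_n)$, and put
$$\theta_{ij}=\frac{2\tau_i\tau_j}{\tau_i^2+\tau_j^2}\in(0,1],\qquad \varepsilon_{ij}=\frac{\tau_i^2-\tau_j^2}{\tau_i^2+\tau_j^2}.$$
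Then $\theta_{ij}\tau_i/\tau_j=1+\varepsilon_{ij}$.

If $|\xi|>t$, we bound $|Tx\cdot T^{-1}y|=|x\cdot y|$ below by $\operatorname{sgn}(\xi)\,x\cdot y$. If $|\xi|<t$, we bound $|Tx\wedge T^{-1}y|$ below by pairing with the bivector with entries
$$\theta_{ij}(u_iv_j-u_jv_i)/\sqrt{1-\xi^2}, \tag{6}$$
which has norm at most $1$. This gives, for almost all $u,v$,
$$F(Tx,T^{-1}y)\ \ge\ \ell_{u,v}(x,y):=\psi(\xi)\,x\cdot y+\Omega'(\xi)\sum_{i,j}(1+\varepsilon_{ij})(u_iv_j-u_jv_i)x_iy_j . \tag{7}$$
Here $\psi=(\gamma s/\bar\xi)\operatorname{sgn}(\xi)1_{|\xi|>t}$, and $\Omega$ is the odd primitive of $(\gamma t/\bar\xi)(1-\xi^2)^{-1/2}1_{|\xi|<t}$.

Let $L_{ij}=u_j\partial_i-u_i\partial_j$, and for vector fields $W,W'$ put
$$\mathcal D(W,W')=\sum_{i,j}\varepsilon_{ij}\langle L_{ij}W_i,W'_j\rangle .$$
Each $L_{ij}$ is skew-adjoint and $\varepsilon_{ij}L_{ij}=\varepsilon_{ji}L_{ji}$. Hence $\mathcal D$ is skew-symmetric.

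Let $Q_m$ be the Legendre polynomial of dimension $n+2$ and degree $m$, with $Q_m(1)=1$. For odd $l$, let $q_l=|Q_{l-1}(0)|$. Then $q_1=1$ and $q_{l+2}/q_l=l/(l+n)$. Define
$$v_l(\vartheta)=\cos^{n-1}\vartheta\ \frac{Q_{l-1}(\sin\vartheta)}{Q_{l-1}(0)},\qquad U_l=\int_0^\varphi v_l(\vartheta)\,d\vartheta,$$
and, for even $k\ge2$,
$$A_k^-=q_{k-1}w_k^-,\qquad A_k^+=q_{k+1}w_k^+ .$$

**Lemma 3.** *We have*
$$\mathbb E\,\ell_{u,v}(X(u),\tilde X(v))=1+\sum_{k\ge2}r_k\langle p_k,\tilde p_k\rangle+\sum_{l\ge1}b_l\,\mathcal D(X_{(l)},\tilde X_{(l)}), \tag{8}$$
*where $|b_l|=q_l\gamma t|U_l|$ and*
$$r_2=\frac{(n\alpha-1)(n+2)}{2(n-1)},\qquad |r_k|=\gamma\,\big|s\,v_{k-1}(\varphi)-(k-1)tU_{k-1}\big|\,(A_k^--A_k^+).$$

*Proof.* The coefficients of $\ell$ are bounded, so it suffices to treat polynomial $p,\tilde p$. We have $\Omega'(\xi)(u_iv_j-u_jv_i)=-L_{ij}\Omega(u\cdot v)$. Integration by parts and the Funk–Hecke theorem give, for odd polynomial fields $W,W'$,
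$$\mathbb E\ell(W,W')=\sum_l\Big[\langle(a_l+b_l\mathcal L)W_{(l)},W'_{(l)}\rangle+b_l\mathcal D(W_{(l)},W'_{(l)})\Big].$$
Here $(\mathcal LW)_j=\sum_iL_{ij}W_i$, and $a_l,b_l$ are the multipliers of $\psi,\Omega$.

The Legendre polynomial $P_l$ of dimension $n$ satisfies
$$\big((1-\xi^2)^{\frac{n-1}2}Q_{l-1}\big)'=-(n-1)(1-\xi^2)^{\frac{n-3}2}P_l .$$
It follows that $a_l=Q_{l-1}(0)\gamma s\,v_l(\varphi)$ and $b_l=Q_{l-1}(0)\gamma tU_l$. In particular, $a_1=\alpha$ and $b_1=\beta/(n-1)$.

The operator $\mathcal L$ is symmetric. Direct differentiation gives $\mathcal L\nabla f=-(k-1)\nabla f$ and $\mathcal Lf^+=(k+n-1)f^+$ for $f\in\mathcal H_k$. So the two kinds of fields in (5) are mutually orthogonal. This proves (8), with constant term $a_1+(n-1)b_1=1$ and
$$r_k=\sigma^-w_k^-+\sigma^+w_k^+,\qquad \sigma^-=a_{k-1}-(k-1)b_{k-1},\qquad \sigma^+=a_{k+1}+(k+n-1)b_{k+1}.$$

It remains to show that $\sigma^+=-\frac{k-1}{k+n-1}\sigma^-$. For this take $T=\mathrm{Id}$. Then $\ell_{u,v}(\cdot,v)$ is a linear minorant of $F(\cdot,v)$ that agrees with it at $u$. So it is the differential of $F(\cdot,v)$ at $u$, for almost all $v$. By Funk–Hecke, $\mathbb E_vF(x,v)f(v)=\hat F_k|x|^{1-k}f(x)$ for some number $\hat F_k$. Differentiating gives
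$$\mathbb E\ell(W(u),f(v)v)=\hat F_k\langle W,\nabla f-(k-1)fu\rangle .$$
The choices $W=\nabla f$ and $W=f^+$ yield $\sigma^-=(k+n-1)\hat F_k$ and $\sigma^+=-(k-1)\hat F_k$. ∎

## 5. Estimates for the coefficients

**Lemma 4.** *Let $l$ be odd and $\Lambda=l(l+n-2)$. Then*
$$|v_l|\le1,\qquad |s\,v_l(\varphi)-l\,t\,U_l|\le1,\qquad |U_l|\le\frac{\sqrt\Lambda}{\Lambda-n+2}.$$

*Proof.* The differential equation of $Q_{l-1}$ transforms into
$$v_l''+(n-2)\tan\vartheta\;v_l'+\Lambda v_l=0. \tag{9}$$
We use its classical hypergeometric solution (cf. [18, §4.9]). With $m=(n-2)/2\ge1$, let
$$\chi(w)=\text{const}\cdot\int_0^1x^{l-1}(1-x)^m(1+xw)^m\,dx,\qquad\chi(1)=1,\qquad G(z)=z^l\chi(z^2).$$
The Taylor coefficients of $\chi$ satisfy
$$(j+1)(l+j+m+1)\chi_{j+1}=(m-j)(l+j)\chi_j .$$
This is exactly the condition for $G(e^{i\vartheta})$ to solve (9) when $\operatorname{Im}\vartheta>0$. By analytic continuation it also solves (9) for real $|\vartheta|<\pi/2$. Its real part is an even solution with value $1$ at $0$, and therefore equals $v_l$.

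For $|w|\le1$ we have $|\chi(w)|\le\chi(|w|)$ and $|\chi'(w)|\le\chi'(|w|)$. This gives $|v_l|\le1$.

Let $G^*(z)=l\int_0^1G(yz)\,dy/y$. Integration by parts gives
$$(G-G^*)(z)=2z^{l+2}\int_0^1y^{l+1}\chi'(y^2z^2)\,dy .$$
So on the unit circle, the moduli of $G^*$, $G+G^*$ and $G-G^*$ are bounded by their values at $1$. For $z=e^{i\varphi}$ we have $lU_l=\operatorname{Im}G^*(z)$, and hence
$$|s\,v_l(\varphi)-ltU_l|=\tfrac12\big|\operatorname{Re}\big[z(G+G^*)(z)+\bar z(G-G^*)(z)\big]\big|\le G(1)=1 .$$

Finally, $|U_l|\le\int_0^\infty y(x)\,dx$, where $y(x)=G(e^{-x})>0$. This function decays exponentially, and by (9),
$$y''=(n-2)\tanh x\;y'+\Lambda y .$$
Multiplying by $y'$ and integrating gives $y'(0)^2\le\Lambda$. Integrating the equation itself gives
$$-y'(0)=\int_0^\infty\big(\Lambda-(n-2)\operatorname{sech}^2x\big)y\,dx\ge(\Lambda-n+2)\int_0^\infty y\,dx .$$
The last claim follows. ∎

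In particular,
$$|r_k|\le\gamma\,(A_k^--A_k^+). \tag{10}$$

**Lemma 5.** *We have $A_4^--A_4^+=c_n$ and $A_4^+\le c_n\min(0.0335,\frac1{2n})$. Moreover,*
$$A_6^-\le\tfrac23c_n,\qquad A_6^+\le\tfrac14A_6^-,\qquad A_6^--A_6^+\le0.58\,c_n,\qquad A_k^-\le\tfrac12c_n\quad(k\ge8).$$

*Proof.* The claims about $A_4^\pm$ and $A_6^+/A_6^-$ follow from
$$A_4^-=\frac{(n+4)^2}{(n+1)(n+6)},\qquad \frac{A_4^+}{c_n}=\frac{3(n+2)}{(n+6)(n^2+5n+7)},\qquad \frac{A_6^+}{A_6^-}=\frac{40(n+4)}{3(n+5)(n+6)^2}.$$
Since $w_k^-/k^2$ decreases in $k$, we have $A^-_{k+2}/A^-_k\le\frac{(k-1)(k+2)^2}{(k+4)k^2}<1$. Both
$$A_6^-=\frac{9(n+6)^2}{2(n+1)(n+3)(n+10)},\qquad A_8^-=\frac{30(n+8)^2}{(n+1)(n+3)(n+5)(n+14)}$$
decrease in $n$, and $c_n>1$. It remains to use the following values.

* For $n=5$: $c_5=\frac{19}{16}$, $A_6^-=\frac{121}{160}$, $A_6^+=\frac3{40}$, $A_8^-=\frac{169}{304}$.
* For $n=6$: $c_6=\frac{73}{63}$, $A_6^-=\frac9{14}$, $A_8^-=\frac{14}{33}$.
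* For $n=7$: $A_6^-<0.56$. ∎

In degree four we need exact formulas. We have $Q_2(\xi)/Q_2(0)=1-(n+2)\xi^2$, and so $U_3=((n+2)ts^n-I(\varphi))/(n+1)$. Put $n_*=(n+2)(n+4)/(n+1)$. Then $|r_4|=c_n|R|$ and $|b_3|=q_3|J|/(n-1)$, where
$$R=\alpha(1-n_*t^2)+\frac{3\beta}{n^2-1},\qquad J=\frac{(n+2)\alpha\zeta-\beta}{n+1}. \tag{11}$$

For $l\ge5$, let $e_l$ be the norm of the bilinear form $b_l\mathcal D$ on fields with components in $\mathcal H_l$. Let $e_3$ be the norm of $b_3\mathcal D$ on gradients of elements of $\mathcal H_4$.

**Lemma 6.** *For every $T$,*
$$e_l\le q_l\quad(l\ge5),\qquad e_5\le9\beta q_5,\qquad e_3w_4^-\le\sqrt{3/2}\;c_n|J| .$$

*Proof.* For $f\in\mathcal H_l$ we have $\sum_{i<j}\|L_{ij}f\|^2=\Lambda\|f\|^2$. Since $|\varepsilon_{ij}|\le1$, Cauchy–Schwarz gives $|\mathcal D(W,W')|\le\sqrt{(n-1)\Lambda}\,\|W\|\|W'\|$. Hence
$$e_l/q_l\le\gamma\sqrt{\zeta\Lambda}\,|U_l| .$$
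For $l\ge5$, Lemma 4 and (2) show that
$$(e_l/q_l)^2\le\frac{2n}{\pi(n-1)}\Big(\frac{5(n+3)}{4n+17}\Big)^2\le1 .$$
The last step uses $\pi>25/8$ and $16n(n+3)^2\le(n-1)(4n+17)^2$.

For the second claim we may now assume $\beta\le1/9$. Since $I(\varphi)\ge ts^n$, we have $\zeta\le\beta/\alpha\le9\beta/8$. Also $|U_5|\le\varphi\le\pi t/2$. So $e_5/q_5\le\frac\pi2\sqrt{10}\,\zeta\le9\beta$.

For the third claim let $W=\nabla f$ and $W'=\nabla f'$ with $f,f'\in\mathcal H_4$. The $\mathcal H_2$ component of $u_iW'_j$ is $\partial_iW'_j/(n+4)$. Therefore
$$(n+4)\langle L_{ij}W_i,W_j'\rangle=\langle \partial_{ii}f,\partial_{jj}f'\rangle-\langle \partial_{ij}f,\partial_{ij}f'\rangle .$$
The last term is symmetric in $i,j$ and drops out of $\mathcal D$. We have $\sum_i\partial_{ii}f=0$ and $\sum_i\|\partial_{ii}f\|^2\le3(n+4)\|W\|^2$, and likewise for $f'$. Thus
$$|\mathcal D(W,W')|\le3\|\varepsilon^\circ\|_{\rm op}\|W\|\|W'\|,$$
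where $\varepsilon^\circ$ is the compression of the matrix $\varepsilon$ to $(1,\dots,1)^\perp$.

If $E_1,\dots,E_n$ are independent standard exponential variables, then $\varepsilon_{ij}$ is the mean of $\operatorname{sgn}(E_j/\tau_j^2-E_i/\tau_i^2)$. So $\varepsilon$ is an average of permuted copies of the matrix $(\operatorname{sgn}(i-j))$. The compression of this matrix is skew, with squared Hilbert–Schmidt norm
$$n(n-1)-\tfrac23(n^2-1)=\tfrac13(n-1)(n-2).$$
Hence $\|\varepsilon^\circ\|_{\rm op}^2\le(n-1)(n-2)/6$, and
$$(e_3w_4^-)^2\le\frac32\cdot\frac{n-2}{n-1}(A_4^-)^2J^2\le\frac32c_n^2J^2,$$
because $A_4^-\le(1+\frac1{2n})c_n$. ∎

For even $k\ge4$ put $d_k^-=e_{k-1}w_k^-$ and $d_k^+=e_{k+1}w_k^+$.

**Lemma 7.** $\sqrt{r_4^2+(d_4^-)^2}+2d_4^+\le c_n$.

*Proof.* By Lemmas 5 and 6 it suffices to show that
$$\sqrt{R^2+\tfrac32J^2}+0.067\min(1,9\beta)\le1. \tag{12}$$

Put $w=(n+1)t^2$. Then $\frac23w\le\zeta\le w$ and $\zeta\le n_*t^2\le\frac74w$. Jensen's inequality gives
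$$I(\varphi)=\int_0^t(1-\xi^2)^{\frac{n-2}2}d\xi\ge t\,(1-t^2/3)^{\frac{n-2}2}\ge t\,s^{(n-2)/3}.$$
Hence $\beta\ge\alpha\zeta e^{w/3}$. In particular $\alpha\zeta\le\beta$, and (11) gives $-\beta/6\le J\le\alpha\zeta$.

Suppose first that $R\ge0$. Since $R\le1-\frac78\beta-\alpha\zeta$, the square root in (12) is at most
$$R+\tfrac54\max(\alpha\zeta,\beta/6)\le1-\tfrac58\beta .$$
As $9\cdot0.067<\frac58$, (12) follows.

Now suppose that $R<0$. The tangent line at $w=3/2$ gives $e^{w/3}\ge\frac45+\frac8{15}w$. Using $\alpha\le1/(1+\zeta e^{w/3})$, we find
$$\alpha\zeta\le\Big(\frac1\zeta+\frac45+\frac{8\zeta}{15}\Big)^{-1}\le\frac49,\qquad -R\le\frac{\frac74w-1}{1+\frac8{15}w+\frac{16}{45}w^2}\le\frac34 .$$
The last inequality holds because $\frac4{15}w^2-\frac{27}{20}w+\frac74$ has negative discriminant. So the square root in (12) is at most $\sqrt{9/16+8/27}<0.927$, and (12) follows. ∎

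## 6. Proof of Theorem B when $n\alpha\ge1$

**Proposition 8.** *For every $T$ and $t$,*
$$\sum_{k\ge4}r_k\langle p_k,\tilde p_k\rangle+\sum_{l\ge3}b_l\mathcal D(X_{(l)},\tilde X_{(l)})\ \ge\ -\frac{c_n}2\big(\|p_{\ge4}\|^2+\|\tilde p_{\ge4}\|^2\big).$$

*Proof.* Put $f=\frac12(p+\tilde p)_{\ge4}$ and $f'=\frac12(p-\tilde p)_{\ge4}$. Then $\langle p_k,\tilde p_k\rangle=\|f_k\|^2-\|f_k'\|^2$, and the right side equals $-c_n(\|f\|^2+\|f'\|^2)$.

By skew-symmetry, $\mathcal D(X_{(l)},\tilde X_{(l)})=2\mathcal D(X[f']_{(l)},X[f]_{(l)})$ for $l\ge3$. So for any $\nu_l>0$,
$$|b_l\mathcal D(X_{(l)},\tilde X_{(l)})|\le e_l\big(\nu_l\|X[f]_{(l)}\|^2+\nu_l^{-1}\|X[f']_{(l)}\|^2\big).$$
Here $\|X[f]_{(l)}\|^2=w^-_{l+1}\|f_{l+1}\|^2+w^+_{l-1}\|f_{l-1}\|^2$, and likewise for $f'$. It therefore suffices to choose the $\nu_l$ so that, for every even $k\ge4$,
$$\nu_{k-1}d_k^-+\nu_{k+1}d_k^+\le c_n+r_k,\qquad \frac{d_k^-}{\nu_{k-1}}+\frac{d_k^+}{\nu_{k+1}}\le c_n-r_k . \tag{13}$$
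For $k\ge6$, Lemma 6 and (10) give $d_k^\pm\le A_k^\pm$ and $|r_k|+A_k^+\le A_k^-$.

*Degrees $k\ge8$.* Take $\nu_l=1$ for $l\ge7$. Then (13) holds because $|r_k|+d_k^-+d_k^+\le2A_k^-\le c_n$.

*Degree $6$.* Let $\nu=1+(|r_6|+A_6^+)/A_6^-\in[1,2]$. By Lemma 5,
$$\nu A_6^-+A_6^+=A_6^-+2A_6^++|r_6|\le c_n+|r_6|,$$
$$\frac{A_6^-}\nu+A_6^++|r_6|=\Big(\frac1\nu+\nu-1\Big)A_6^-\le\frac32A_6^-\le c_n .$$
So we may take $\nu_5=\nu$ if $r_6\ge0$, and $\nu_5=1/\nu$ otherwise.

*Degree $4$.* Put $c'=c_n-2d_4^+$. Since $\nu_5\in[\frac12,2]$, it is enough to find $\nu_3$ with $\nu_3d_4^-\le c'+r_4$ and $d_4^-/\nu_3\le c'-r_4$. Such a number exists because $\sqrt{r_4^2+(d_4^-)^2}\le c'$ by Lemma 7. ∎

Now assume $n\alpha\ge1$, so that $r_2\ge0$, and choose $T$ by Lemma 2. In (8), the term $k=2$ is $r_2\|p_2\|^2\ge0$. The term $l=1$ vanishes, because $X_{(1)}=\tilde X_{(1)}$ and $\mathcal D$ is skew. By (7), Proposition 8 and Theorem N,
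$$\mathbb EF(TX,T^{-1}\tilde X)\ \ge\ 1-\frac{(1-N^2)+(1-\tilde N^2)}2\ \ge\ N\tilde N .$$
With (4), this proves $[K,L]_F\ge1$.

Suppose that equality holds. Theorem N forces $g=\tilde g=1$ on the sphere. Equality in (3) then shows that $K$ and $L$ are translates of $T^{-1}B$ and $TB$. This settles the case $t=0$.

If $t>0$, we also need equality in (7) at $(x,y)=(u,v)$, for almost all $(u,v)$ with $|\xi|<t$. Then the bivector (6) has norm $1$ for almost all such $(u,v)$. So all $\theta_{ij}=1$, which means $T=\mathrm{Id}$. ∎

## 7. Proof of Theorem B when $n\alpha<1$

Put $z=n\alpha\in[0,1)$, and assume $[K,L]_F\le1$. We show that $K$ and $L$ are balls.

Here $r_2<0$, so the position from Lemma 2 does not help, and we take $T=\mathrm{Id}$. Let $a$ and $\tilde a$ be the total masses of $\mu_K$ and $\mu_L$. Both are at least $1$, by the isoperimetric inequality.

### Step 1. The range of the parameters

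Since $I(\varphi)\le t$, we have $\alpha\ge s^n/(s^n+\zeta)$. For $\zeta\le4$ we also have $s^n=(1-\frac\zeta{n-1})^{n/2}\ge(1-\zeta/4)^{5/2}$. Thus $\zeta\le\frac43$ would imply $\alpha>0.21$, and $\zeta\le2$ implies $\alpha>0.08$. Therefore
$$\zeta>\tfrac43,\qquad\text{and}\qquad z>0.4\ \text{ if }\ \zeta\le2. \tag{14}$$

For $\vartheta\ge\varphi$,
$$-\Big(\frac{\cos^n\vartheta}{\sin\vartheta}\Big)'=\cos^{n-1}\vartheta\,\Big(n-1+\frac1{\sin^2\vartheta}\Big)\le\frac{1+\zeta}{t^2}\cos^{n-1}\vartheta .$$
Integrating gives $I(\pi/2)-I(\varphi)\ge ts^n/(1+\zeta)$. So the number $\eta$ in (1) satisfies
$$\eta=\alpha-(n-1)\gamma t\,\big(I(\pi/2)-I(\varphi)\big)\le\frac\alpha{1+\zeta}\le\frac{3z}{7n}. \tag{15}$$

### Step 2. The surface areas are almost minimal

Let $\Pi K$ be the projection body, normalized by $h_{\Pi K}=\int F_0(\cdot,y)\,d\mu_K(y)$. Then $\rho_1(\Pi K)=a$. Also $\rho_n(\Pi K)\ge1$, by the case $t=0$ proved above. The sequence $j\mapsto\rho_j^j$ is log-concave, so $\rho_2(\Pi K)^2\ge a^{(n-2)/(n-1)}$.

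The mixed volume $V([-x,x],[-y,y],B[n-2])$ is proportional to $|x\wedge y|$. By multilinearity and the Aleksandrov–Fenchel inequality,
$$[K,L]_{F_1}=\kappa_n^{-1}V(\Pi K,\Pi L,B[n-2])\ge\rho_2(\Pi K)\rho_2(\Pi L)\ge(a\tilde a)^{\frac{n-2}{2(n-1)}} .$$
Now (1), (15) and the convexity of $-\log(1-\eta)$ give
$$\log(a\tilde a)\le\frac{2(n-1)}{n-2}\cdot\frac{5z}n\log\frac{35}{32}\le\frac{4z}{n-1}\cdot\frac83\log\frac{35}{32}.$$
Since $(35/32)^{8/3}<1.275$, the convexity of the exponential yields
$$(n-1)(a\tilde a-1)\le1.1\,z. \tag{16}$$

### Step 3. The component of degree two

Put
$$\delta=1-N^2,\qquad y=\sqrt{a^2-1},\qquad \Psi=\tfrac12+\tfrac56\sqrt{n-1}\;y .$$
By (16), $a^2<2$ and $\Psi<2$. We claim that
$$\|p_2\|^2\le\delta\,\Psi. \tag{17}$$

Assume $p_2\ne0$, and write $Y=p_2/\|p_2\|=u\cdot\Theta u$. Here $\Theta$ is symmetric and traceless, with $\operatorname{tr}\Theta^2=n(n+2)/2$. The gradient $|\nabla_SY|$ is at most the difference of the extreme eigenvalues of $\Theta$, and hence at most $\sqrt{n(n+2)}$.

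Each squared eigenvalue of $\Theta$ is at most $\frac{n-1}n\operatorname{tr}\Theta^2$. Hence $\operatorname{tr}\Theta^4\le(1-\frac2n+\frac2{n^2})(\operatorname{tr}\Theta^2)^2$, and
$$\mathbb EY^4=\frac{12(\operatorname{tr}\Theta^2)^2+48\operatorname{tr}\Theta^4}{n(n+2)(n+4)(n+6)}\le\frac{(15n^2-24n+24)(n+2)}{n(n+4)(n+6)}\le n-1 .$$
The last inequality is equivalent to $n^2(n-2)(n-4)\ge48$.

*A variance bound.* From $\mathbb E\,\nabla_Sp\cdot\nabla_SY=2n\|p_2\|$ we get $(\frac12\mathbb E|\nabla_Sp|)^2\ge\frac57\|p_2\|^2$. Lemma 1 with $h=|\cdot|$ and Jensen's inequality give
$$Na\ge\mathbb E|X|\ge\big(1+\tfrac57\|p_2\|^2\big)^{1/2}.$$
Thus $N>\frac12$ and $\|p_2\|^2\le\frac75((1-\delta)y^2-\delta)$. By Theorem N, $\|p_{\ge4}\|^2\le\delta$. Therefore
$$\|p-1\|^2\le\tfrac75y^2-\delta\big(\tfrac75y^2+\tfrac25\big)\le\tfrac75y^2-2\sqrt{\tfrac75}\sqrt{\tfrac25}\,y\delta,$$
and so
$$\|p-1\|\le\sqrt{7/5}\;y-\sqrt{2/5}\;\delta. \tag{18}$$

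*A scalar inequality.* For $x>0$ let
$$S(x)=2x^2-2x+\tfrac25(x^{-5}-1)=\tfrac25(x-1)^2\,\Sigma(x),$$
where $\Sigma(x)=5+5x^{-1}+4x^{-2}+3x^{-3}+2x^{-4}+x^{-5}$. Then
$$(x^2-1)^2\le S(x)\big(\tfrac12+\tfrac7{10}(x^2-1)_+\big). \tag{19}$$
For $x\le1$ this follows from $\Sigma\ge20$. For $x=1+w\ge1$ it follows from
$$x^5\big[(7x^2-2)\Sigma(x)-25(x+1)^2\big]=5w+30w^3+101w^4+113w^5+55w^6+10w^7 .$$

*Proof of (17).* Let $m=(\mathbb Eg^{-n})^{-1/n}$, so that $N\le m\le1$. Since $n\ge5$, we have $\mathbb E(g/m)^{-5}\le1$. Hence $\mathbb ES(g/m)\le2(1-N)/m^2$.

Apply Cauchy–Schwarz and (19) to $\|p_2\|=\mathbb E[(p-m^2)Y]$, and then use (18):
$$\begin{aligned}\|p_2\|^2&\le2(1-N)\,\mathbb E\Big[Y^2\Big(\tfrac{m^2}2+\tfrac7{10}(p-m^2)_+\Big)\Big]\\
&\le2(1-N)\Big(\tfrac12+\tfrac\delta5+\tfrac7{10}\sqrt{n-1}\,\|p-1\|\Big)\\
&\le2(1-N)\big(\Psi-\tfrac23\delta\big).\end{aligned}$$
Since $\Psi<2$, we have $\Psi-\frac23\delta\le\Psi(1-\delta/3)$. Since $N>\frac12$, we have $2(1-N)(1-\delta/3)\le\delta$. This proves (17).

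The same estimate holds for $\tilde p$. The function $x\mapsto\sqrt{e^{2x}-1}$ is concave where $1\le e^{2x}\le2$. So (16) gives
$$\sqrt{\Psi\tilde\Psi}\le\frac{\Psi+\tilde\Psi}2\le\frac12+\frac56\sqrt{(n-1)(a\tilde a-1)}\le\frac12+\frac78\sqrt z. \tag{20}$$

### Step 4. The higher multipliers

We claim that
$$|r_k|\le c_n\max(0.35,\ 0.7\sqrt z)\qquad(k\ge4). \tag{21}$$
By (2) and (14), $\gamma\le0.737$.

For $k\ge6$, (10) and Lemma 5 give $|r_k|\le0.58\gamma c_n$. If $\zeta\ge2$, then $0.58\gamma\le0.35$ by (2). Otherwise $z>0.4$, and $0.58\gamma<0.43<0.7\sqrt z$.

For $k=4$ we use (11). We have $R\le\alpha+\beta/8\le0.3$. If $R<0$, then
$$R^2\le\alpha^2(n_*t^2-1)^2\le\frac{z\gamma}5\max_{1/n_*\le x\le1}(1-x)^{n/2}(n_*x-1)^2 .$$
The maximum equals
$$16\Big(\frac{n+2}{n+1}\Big)^2\Big(\frac n{n+4}\Big)^{n/2}\Big(1-\frac1{n_*}\Big)^{(n+4)/2}\le16\cdot\frac{49}{36}\Big(\frac59\Big)^{5/2}e^{-3/7}<3.27 .$$
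So $R^2\le0.49z$, which proves (21).

### Step 5. Conclusion

Since $T=\mathrm{Id}$, we have $\mathcal D=0$. Also $|r_2|\le\frac78(1-z)$. Combining (7), (8), (17), (20), (21) and Theorem N gives
$$\mathbb EF(X,\tilde X)\ge1-\sqrt{\delta\tilde\delta}\;\big[\phi(\sqrt z)+\max(0.35,\,0.7\sqrt z)\big],$$
where $\phi(w)=\frac78(1-w^2)(\frac12+\frac78w)$.

The function $\phi$ is concave on $[0,1]$, so it lies below its tangents.

* At $w=0.4$, $\phi$ has value less than $0.625$ and slope in $(0,0.05)$. So $\phi(w)+0.35<0.98$ for $w\le\frac12$.
* At $w=0.63$, $\phi(w)+0.7w$ has value less than $0.996$ and slope in $(0,0.003)$. So $\phi(w)+0.7w<0.998$ on $[0,1]$.

The bracket is therefore less than $0.998$. Since $\sqrt{\delta\tilde\delta}\le1-N\tilde N$, inequality (4) gives
$$1\ge[K,L]_F\ge\lambda\tilde\lambda\,\big(0.002+0.998\,N\tilde N\big)\ge0.998+\frac{0.002}{N\tilde N}\ge1 .$$
Thus $[K,L]_F=1$ and $N=\tilde N=\lambda=\tilde\lambda=1$. By Theorem N, $M=\tilde M=B$. Equality in (3) shows that $K$ and $L$ are balls. This completes the proof of Theorem B. ∎
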